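\documentclass[10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[top=2cm,bottom=2cm,left=2.5cm,right=2.5cm]{geometry}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\BB}{\mathcal B}
\newcommand{\JJ}{\mathcal J}
\newcommand{\FF}{\mathcal F}
\newcommand{\vk}[1]{\boldsymbol{#1}}
\newcommand{\ind}[1]{\mathbb I(#1)}
\newcommand{\uc}{u_{\mathrm c}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

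\begin{document}
\title[The critical domain size for Gaussian sojourns]{The Critical Domain Size for Sojourns of Vector-Valued Stationary Gaussian Random Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a centered stationary $\R^d$-valued Gaussian random field $\vk X$ on $\R^k$, we determine the domain sizes $T_u$ for which
\[
\PP\Big\{\eta(u)\int_{[0,T_u]^k}\ind{\vk X(\vk t)>u\vk b}\,d\vk t>x\Big\}
\sim \BB(x)\,T_u^k\,\eta(u)\,\PP\{\vk X(\vk0)>u\vk b\},\qquad u\to\infty .
\]
D\k{e}bicki, Hashorva and Michna proved this formula for $\ln T_u=o(u^2)$ under the Savage condition. We introduce a critical level $\uc(T)$, the expected supremum of an explicit scalar field. Under their covariance assumptions, the formula holds if $u-\uc(T_u)\to\infty$ and fails if $u-\uc(T_u)\to-\infty$. Neither decay of correlations nor the Savage condition is needed. We also give a necessary and sufficient condition on $T_u$, the limit inside the critical window for a large class of fields, and a version for continuous fields with no local covariance expansion.
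\end{abstract}

\maketitle

\section{Introduction}

Consider a centered stationary $\R^d$-valued Gaussian random field (GRF) $\vk X(\vk t)$, $\vk t\in\R^k$, and fix $\vk b\in\R^d\setminus(-\infty,0]^d$. The sojourn of $\vk X$ above $u\vk b$ in a cube of side $T$ is
\[
L_u(T)=\int_{[0,T]^k}\ind{\vk X(\vk t)>u\vk b}\,d\vk t .
\]
Let $\eta(u)$ be the scaling function determined by the covariance near the origin. For side lengths $T_u>0$ put
\[
\kappa_u(x)=\PP\{\eta(u)L_u(T_u)>x\},\qquad
p_u=\PP\{\vk X(\vk0)>u\vk b\},\qquad
\nu_u=T_u^k\eta(u)p_u .
\]
This paper is about the range of validity of the formula
\begin{equation}\label{main}
\lim_{u\to\infty}\ \sup_{x\ge0}\Big|\frac{\kappa_u(x)}{\nu_u}-\BB(x)\Big|=0,
\end{equation}
where $\BB$ is the Berman function and $\BB(0)$ is the Pickands constant. By monotonicity and the continuity of $\BB$, \eqref{main} is equivalent to pointwise convergence on $[0,\infty)$.

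For $d=k=1$ and fixed $T$ the formula goes back to Pickands and Berman; see \cite{Berman92,Pit96}. The supremum of a vector-valued process was treated in \cite{DHW20}. The work closest to ours is that of D\k{e}bicki, Hashorva and Michna \cite[Thms 2.2 and 2.3]{DHM}. They prove \eqref{main} for all $d$ and $k$ under the Savage condition and the growth restriction
\begin{equation}\label{old}
\ln T_u=o(u^2).
\end{equation}
If the whole covariance matrix is $o(1/\ln\|\vk t\|)$, they also obtain a compound Poisson limit when $\nu_u$ tends to a positive constant. Ievlev, Novikov and Shashkov \cite{INS} have since covered general $\vk b$ and many other path functionals, for $k=1$, fixed $T$ and a power expansion of the full covariance matrix. For $d=1$, suprema over rapidly growing domains are classical when the correlation decays \cite{Pit96}. Limit laws for maxima under strong dependence are given in \cite{MY,THP}.

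Berman's separation condition and the double-sum method both count pairs of exceedances. Under strong dependence this count becomes too large well before \eqref{main} ceases to hold; see Example~\ref{ex:rho}. We ask instead whether a second, distant exceedance exists at all, given one at the origin. The answer is governed by the supremum of a scalar Gaussian field, and Gaussian concentration produces a sharp threshold.

Our starting point is Berman's size-biasing identity, in the form of the harmonic mean formula \cite{Aldous,BHS}; see also \cite{ABL}. The use of concentration is analogous to the threshold theorem of Tillich and Z\'emor \cite{TZ} for decoding on the Gaussian channel. Inside the critical window we use Chatterjee's link between chaos and superconcentration \cite{Chat}.

\textbf{Our contribution.}
\begin{enumerate}[(i)]
\item We replace \eqref{old} by a threshold that is sharp up to a bounded change of the level $u$, for every $\vk b$ (Theorem~\ref{T:main}). The corresponding domains are exponentially large in $u^2$ (Corollary~\ref{C:exp}).
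\item We characterize all $T_u$ for which \eqref{main} holds (Theorem~\ref{T:iff}).
\item We describe the critical window for two broad classes of fields (Theorems~\ref{T:window} and~\ref{T:weak}).
\item We show that the transition occurs at the same level without any local covariance expansion (Theorem~\ref{T:general}).
\end{enumerate}

\textbf{Notation.}
Inequalities and quotients of vectors are componentwise. Index sets used as subscripts select subvectors and submatrices, and a dot selects all rows. We write $\|\cdot\|$ for the maximum norm, $\lambda_k$ for Lebesgue measure, $\Phi=1-\Psi$ for the standard normal distribution function and $\Rightarrow$ for weak convergence. We set
\[
a_T=\sqrt{2k\ln T},\qquad g_x(y)=y^{-1}\ind{y>x},\qquad g_x(0)=0 .
\]
Positive constants $c,C$ may change from line to line. All results remain true when $u\to\infty$ along a sequence.

\textbf{Brief organisation of the paper.}
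We state the results in Section~\ref{s:main}, illustrate them in Section~\ref{s:ex} and prove them in Section~\ref{s:proofs}. The results that we quote are stated in the Appendix.

\section{Main Results}\label{s:main}

Write $\RR(\vk t)=\EE\{\vk X(\vk t)\vk X(\vk0)^\top\}$, $\Sigma=\RR(\vk0)$ and $\Gamma=\Sigma-\RR$, and assume that $\Sigma$ is nonsingular. Let $\widetilde{\vk b}$ minimise $\vk x^\top\Sigma^{-1}\vk x$ over $\vk x\ge\vk b$, and put
\[
\vk w=\Sigma^{-1}\widetilde{\vk b}\ge\vk0,\qquad
I=\{i:w_i>0\},\qquad K=\{j\notin I:\widetilde b_j=b_j\};
\]
see Lemma~\ref{A:QP}. The Savage condition says that $I=\{1,\ldots,d\}$. We do not impose it. Define
\[
\xi(\vk t)=\vk w^\top\vk X(\vk t),\qquad r(\vk t)=\EE\{\xi(\vk t)\xi(\vk0)\},\qquad
q=r(\vk0)=\vk w^\top\vk b,\qquad \Lambda(\vk t)=q-r(\vk t).
\]
Note that $\vk X(\vk t)>u\vk b$ implies $\xi(\vk t)>uq$. Our assumptions are those of \cite{DHM}, with the local expansion required only for the coordinates in $I$.

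\begin{enumerate}
\item[(B0)] $\vk X$ has continuous sample paths and $\Sigma$ is nonsingular.
\item[(B1)] $\Lambda(\vk t)>0$ for $\vk t\ne\vk0$.
\item[(B2)] There is $\vk v=\vk v(u)>\vk0$, with $v_i$ regularly varying of index $2/\alpha_i$ and $\alpha_i\in(0,2]$, such that $u^2\Gamma_{II}(\vk t/\vk v)\to V(\vk t)$ locally uniformly on $\R^k$. Moreover $\vk w_I^\top V(\vk t)\vk w_I>0$ for $\vk t\ne\vk0$.
\item[(B3)] $m_\infty\coloneqq\liminf_{\|\vk t\|\to\infty}\Lambda(\vk t)>0$.
\end{enumerate}

Under (B2) we set $\eta(u)=\prod_i v_i(u)$. As in \cite{DHM}, very small domains are excluded by
\begin{equation}\label{ta}
\lim_{u\to\infty}T_uv_i(u)=\infty,\qquad i=1,\ldots,k .
\end{equation}

To define the Berman function, put
\[
\vk Y_u(\vk t)=u\bigl(\vk X_I(\vk t/\vk v)-\vk X_I(\vk0)\bigr),\qquad
\vk G=\vk X_K(\vk0)-\Sigma_{KI}\Sigma_{II}^{-1}\vk X_I(\vk0).
\]
Lemma~\ref{L:tangent} shows that $U(\vk t)=\lim_u u\Gamma_{KI}(\vk t/\vk v)$ exists and is linear in $\vk t$. It also shows that $(\vk Y_u,\vk G)\Rightarrow(\vk Y,\vk G)$, where the limit is centered Gaussian, $\vk Y$ is continuous, and
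\[
\EE\{\vk Y(\vk t)\vk Y(\vk s)^\top\}=V(\vk t)+V(-\vk s)-V(\vk t-\vk s),\qquad
\EE\{\vk G\vk Y(\vk t)^\top\}=U(\vk t).
\]
Let $\vk E=(E_i)_{i\in I}$ have independent standard exponential components and be independent of everything else. Write $\PP^*=\PP\{\,\cdot\mid\vk G>\vk0\}$; conditions on $\vk G$ are void if $K=\emptyset$. Set
\[
\mathcal O=\bigl\{\vk t\in\R^k:\ \vk Y(\vk t)-V(\vk t)\vk w_I+\vk E/\vk w_I>\vk0,\ \ \vk G>U(\vk t)\vk w_I\bigr\},
\]
\[
\JJ=\lambda_k(\mathcal O),\qquad \BB(x)=\EE^*\{g_x(\JJ)\},\quad x\ge0 .
\]
If $K=\emptyset$ or $U=0$, this is the Berman function of \cite{DHM} for the field $\vk X_I$.

Let $\mathcal A_T=\{\vk t:1\le\|\vk t\|\le\max(T,1)\}$ and $\mu(T)=\min_{\mathcal A_T}\Lambda$. The \emph{critical level} is
\begin{equation}\label{uc}
\uc(T)=\EE\{S(T)\},\qquad S(T)=\sup_{\vk t\in\mathcal A_T}\frac{\xi(\vk t)-\xi(\vk0)}{\Lambda(\vk t)} .
\end{equation}
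It is finite, nonnegative and nondecreasing in $T$. Under (B1) and (B3) we have $\mu_0\coloneqq\inf_T\mu(T)>0$.

\begin{theorem}\label{T:main}
Assume (B0)--(B2) and \eqref{ta}. Then $\BB$ is finite, positive and continuous on $[0,\infty)$.
\begin{enumerate}[(i)]
\item If $\sqrt{\mu(T_u)}\,\bigl(u-\uc(T_u)\bigr)\to\infty$, then \eqref{main} holds. Under (B3) this condition reads $u-\uc(T_u)\to\infty$.
\item If (B3) holds and $u-\uc(T_u)\to-\infty$, then $\kappa_u(0)/\nu_u\to0$.
\end{enumerate}
\end{theorem}

To locate the threshold, write $\xi=A+Z$. Here $A$ and $Z$ are the independent stationary fields given by the atomic and the non-atomic part of the spectral measure of $\xi$. Let $r_Z$ be the covariance function of $Z$, and let $\bar m=r_Z(\vk0)\le q$. Some statements use one more assumption.
\begin{enumerate}
\item[(B4)] $r_Z(\vk t)\to0$ as $\|\vk t\|\to\infty$.
\end{enumerate}
It holds whenever the spectral measure has no singular continuous part.

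\begin{theorem}\label{T:uc}
Under (B0), (B1) and (B3),
\[
\frac1{\sqrt{\bar m}}\le\liminf_{T\to\infty}\frac{\uc(T)}{\sqrt{2k\ln T}}
\le\limsup_{T\to\infty}\frac{\uc(T)}{\sqrt{2k\ln T}}\le\frac1{\sqrt{m_\infty}} .
\]
If (B4) holds as well, then $m_\infty=\bar m$.
\end{theorem}

The two theorems immediately give an explicit replacement for \eqref{old}.

\begin{corollary}\label{C:exp}
Assume (B0)--(B3) and \eqref{ta}. Then \eqref{main} holds if
\[
\limsup_{u\to\infty}\frac{\ln T_u}{u^2}<\frac{m_\infty}{2k},
\]
whereas $\kappa_u(0)/\nu_u\to0$ if $\liminf_{u\to\infty} u^{-2}\ln T_u>\bar m/(2k)$. In particular, the constant $m_\infty/(2k)$ is optimal for every field that satisfies (B4).
\end{corollary}

The next result is an exact criterion, and it does not use (B3). Let $F_u$ be the distribution function of $\eta(u)L_u(T_u)$, and put
\[
\pi_u(T)=\PP\bigl\{\exists\,\vk t:\ 1\le\|\vk t\|\le T,\ \vk X(\vk t)>u\vk b\bigm|\vk X(\vk0)>u\vk b\bigr\}.
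\]

\begin{theorem}\label{T:iff}
Assume (B0)--(B2). For arbitrary $T_u>0$ the following are equivalent:
\begin{enumerate}[(a)]
\item \eqref{main} holds;
\item $\nu_u^{-1}\int_0^xy\,dF_u(y)\to\PP^*\{\JJ\le x\}$ for all $x\ge0$;
\item \eqref{ta} holds and $\pi_u(\theta T_u)\to0$ for every $\theta\in(0,1)$.
\end{enumerate}
\end{theorem}

We turn to the window in which $u-\uc(T_u)$ stays bounded. Put
\[
N=\EE\{Z(\vk0)\mid\vk X_I(\vk0)\}-Z(\vk0),\qquad \sigma^2=\Var(N).
\]
The law of $(\vk Y,\vk G,N)$ is defined as the limit of the law of $(\vk Y_u,\vk G,N)$, which exists by Lemma~\ref{L:tangent}. For $d=1$ we have $\sigma^2=\bar m(q-\bar m)/q$.

\begin{theorem}\label{T:window}
Assume (B0)--(B4) and \eqref{ta}.
\begin{enumerate}[(i)]
\item Let $u-\uc(T_u)\to y\in\R$, and suppose that $\sigma>0$ or $y\ne0$. Then, uniformly in $x\ge0$,
\[
\kappa_u(x)/\nu_u\to\EE^*\{g_x(\JJ)\ind{N<\bar my}\}.
\]
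\item Let $K=\emptyset$ and $\sigma>0$. Then \eqref{main} holds if and only if $u-\uc(T_u)\to\infty$. If in addition $d=1$ or $\max_i\alpha_i<2$, the limit in (i) equals $\Phi(\bar my/\sigma)\BB(x)$.
\end{enumerate}
\end{theorem}

For weakly dependent fields, \eqref{main} holds throughout the range $\nu_u\to0$. The rate required for this is one-sided and concerns only $\xi$, and its order cannot be improved.

\begin{theorem}\label{T:weak}
Assume (B0)--(B2).
\begin{enumerate}[(i)]
\item Suppose that $\RR_{II}(\vk t)\to0$ and $\limsup r(\vk t)\ln\|\vk t\|<\infty$ as $\|\vk t\|\to\infty$. Then \eqref{main} holds whenever \eqref{ta} holds and $\nu_u\to0$.
\item Suppose that $r>0$ everywhere and $r(\vk t)\ln\|\vk t\|\to\infty$. Then there is $T_u\to\infty$ with $\nu_u\to0$ and $\kappa_u(0)/\nu_u\to0$.
\end{enumerate}
\end{theorem}

Finally we drop (B2). A tangent field need not exist, so we replace $\BB$ by a function that depends on $u$ but not on the domain:
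\[
\ell_u(\vk t)=\int_{\|\vk s-\vk t\|\le1}\ind{\vk X(\vk s)>u\vk b}\,d\vk s,\qquad
\BB_u(x)=\EE\bigl\{g_x(\ell_u(\vk0))\bigm|\vk X(\vk0)>u\vk b\bigr\}.
\]

\begin{theorem}\label{T:general}
Assume only (B0), (B1) and (B3). Then $2^{-k}\le\BB_u(0)<\infty$.
\begin{enumerate}[(i)]
\item If $T_u\ge u^{-1/2}$ and $\liminf\,(u-\uc(T_u))/\sqrt u>0$, then
\[
\sup_{x\ge0}\Big|\frac{\PP\{L_u(T_u)>x\}}{T_u^kp_u}-\BB_u(x)\Big|=o(\BB_u(0)).
\]
\item If $\limsup\,(u-\uc(T_u))/\sqrt u<0$, then $\PP\{L_u(T_u)>0\}\le e^{-cu}T_u^kp_u$ for some $c>0$ and all large $u$.
\end{enumerate}
\end{theorem}

\begin{remark}
\begin{enumerate}[(i)]
\item The hypotheses of \cite[Thms 2.2 and 2.3]{DHM} imply those of Theorem~\ref{T:main}(i). This is clear for bounded $T_u$ and follows from Theorem~\ref{T:uc} otherwise. The first of these theorems does not assume continuous paths, but a continuous version exists by Lemma~\ref{A:Potter}. Its conclusion is statement (b) above.
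\item For fields outside Theorems~\ref{T:window} and~\ref{T:weak}, the validity of \eqref{main} inside the bounded window is decided only by the implicit criterion (c). We also do not know whether the factor $\sqrt u$ in Theorem~\ref{T:general} is needed.
\end{enumerate}
\end{remark}

\section{Discussions and examples}\label{s:ex}

The shifted Ornstein--Uhlenbeck and bivariate Mat\'ern models of \cite{DHM} have exponentially decaying covariances, so Theorem~\ref{T:weak}(i) applies to them. The examples below show other types of behaviour. In the first three, $d=k=b=1$.

\begin{example}[Beyond the double sum]\label{ex:rho}
Let $r(t)=\rho+(1-\rho)e^{-|t|}$ with $\rho\in(0,1)$. Then $m_\infty=\bar m=1-\rho$ and $\sigma^2=\rho(1-\rho)$. With $\eta(u)=u^2$, the Pickands constant is $\BB(0)=1-\rho$. The expected maximum of a standard Ornstein--Uhlenbeck process on $[-T,T]$ is $a_T+o(1)$, and hence $\uc(T)=a_T/\sqrt{1-\rho}+o(1)$. For every choice of $T_u\ge1$, Theorems~\ref{T:main} and~\ref{T:window} give
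\[
\PP\Big\{\sup_{[0,T_u]}X>u\Big\}=(1-\rho)T_uu^2\Psi(u)
\Big[\Phi\Big(\frac{u\sqrt{1-\rho}-\sqrt{2\ln T_u}}{\sqrt\rho}\Big)+o(1)\Big].
\]
The transition is at $2u^{-2}\ln T_u=1-\rho$. For distant $t$, however, $\PP\{X(t)>u\mid X(0)>u\}$ has exponential order $\exp\{-\frac{1-\rho}{1+\rho}\frac{u^2}2\}$. Thus the double sum exceeds the single sum as soon as $2u^{-2}\ln T_u$ passes $(1-\rho)/(1+\rho)$.
\end{example}

\begin{example}[Singular spectrum]
Let $c_n$ be the Fourier coefficients of the Riesz product $\prod_{j\ge1}(1+\cos n_j\theta)$ with $n_j=2^{2^j}$. Thus $c_n=2^{-l}$ if $n$ is a signed sum of $l\ge0$ distinct $n_j$, and $c_n=0$ otherwise. The covariance $r(t)=\sum_nc_n(1-|t-n|)_+$ satisfies (B0)--(B3) with $m_\infty=1/2$. On $[-T,T]$ it vanishes outside $O(\ln^2T)$ unit intervals, so $\uc(T)\le(1+o(1))a_T$. The reverse bound follows from $\bar m\le1$. The transition is therefore at $u^{-2}\ln T_u=1/2$, which is twice $m_\infty/2$. Hence $m_\infty$ alone does not determine the threshold.
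\end{example}

\begin{example}[No global separation]
For $r(t)=(\cos t+\cos\sqrt2t)/2$, Assumption (B3) fails. Since $\sqrt2$ is badly approximable, $\mu(T)\ge cT^{-2}$ for $T\ge1$. The process spans a four-dimensional Gaussian space, so $\uc(T)\le C/\sqrt{\mu(T)}$. Theorem~\ref{T:main}(i) gives \eqref{main} whenever $uT_u\to\infty$ and $T_u=o(u)$.
\end{example}

\begin{example}[A coordinate outside $I$ changes the constant]
Let $\xi$ have covariance $e^{-t^2/2}$, and take $\vk X=(\xi,\xi')^\top$ and $\vk b=(1,0)^\top$. Then $I=\{1\}$, $K=\{2\}$, $v=u$, $V(t)=t^2/2$, $U(t)=t$ and $Y(t)=tG$. Hence
\[
\JJ=\sqrt{G^2+2E},\qquad \BB(x)=\sqrt{2/\pi}\,e^{-x^2/2}.
\]
The first coordinate alone has Berman function $(2\pi)^{-1/2}e^{-x^2/8}$. The full matrix $u^2\Gamma(t/u)$ diverges here, so this case is outside \cite[Rem.~2.4(i)]{DHM}.
\end{example}

\section{Proofs}\label{s:proofs}

Assumptions (B0)--(B2) are in force unless stated otherwise. We write $T=T_u$, $\eta=\eta(u)$, $D=[0,T]^k$ and $\mathcal E=\{\vk t:\vk X(\vk t)>u\vk b\}$. The set $\mathcal E$ is open. The closed linear span of $\vk X$ in $L^2$ is denoted by $\mathcal H$.

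\subsection{Auxiliary lemmas}

\begin{lemma}\label{L:tangent}
For $H\in\mathcal H$, the functions $\EE\{H\vk Y_u(\vk t)\}$ converge locally uniformly to a linear function of $\vk t$, which vanishes if $\max_i\alpha_i<2$. The fields $\vk Y_u$ converge weakly to $\vk Y$ in the locally uniform topology, jointly with any finite family in $\mathcal H$. The matrices $u\Gamma_{\cdot I}(\vk t/\vk v)$ converge locally uniformly to a linear function, and $\EE\{\vk G\vk Y(\vk t)^\top\}=U(\vk t)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{A:Potter}, on each compact set and for large $u$,
\begin{equation}\label{holder}
\EE\|\vk Y_u(\vk t)-\vk Y_u(\vk s)\|^2\le C\|\vk t-\vk s\|^\beta .
\end{equation}
Hence the fields $\vk Y_u$ are tight. Their covariances converge by (B2).

Let $\vk e_i$ be the $i$th unit vector. As $s\to0$, the ratio $\Lambda(s\vk e_i)/s^2$ tends to half of the $i$th second spectral moment of $\xi$, which lies in $(0,\infty]$. Since $u^2\Lambda(\vk e_i/v_i)$ has a finite positive limit, $u/v_i\to c_i\in[0,\infty)$. Regular variation gives $c_i=0$ if $\alpha_i<2$.

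Let $H=\int\vk\phi(\vk s)^\top\vk X(\vk s)\,d\vk s$ with $\vk\phi$ smooth and compactly supported. Then $\vk f(\vk t)=\EE\{H\vk X_I(\vk t)\}$ is smooth, and $\EE\{H\vk Y_u(\vk t)\}\to\sum_ic_it_i\partial_i\vk f(\vk0)$. Such $H$ are dense in $\mathcal H$, so \eqref{holder} gives the first claim, and with it the joint convergence. The remaining claims follow from $\EE\{\vk X(\vk0)\vk Y_u(\vk t)^\top\}=-u\Gamma_{\cdot I}(-\vk t/\vk v)$ and $u\Gamma_{II}(\vk t/\vk v)\to0$.
\end{proof}

The field $\vk\zeta(\vk t)=\vk X(\vk t)-\RR_{\cdot I}(\vk t)\Sigma_{II}^{-1}\vk X_I(\vk0)$ is independent of $\vk X_I(\vk0)$. Given $\vk X_I(\vk0)=u\vk b_I+\vk z/u$, the field $\vk X-u\vk b$ therefore has the law of
\begin{equation}\label{regression}
\vk X_u^{\vk z}(\vk t)=\vk\zeta(\vk t)+u^{-1}\RR_{\cdot I}(\vk t)\Sigma_{II}^{-1}\vk z+u(\widetilde{\vk b}-\vk b)-u\Gamma(\vk t)\vk w .
\end{equation}
Put $\vk X_u^*=\vk X_u^{\vk E/\vk w_I}$.

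\begin{lemma}\label{L:Palm}
Assume only (B0). There is $c_0>0$ such that, with $c_u=c_0u^{-|I|}e^{-qu^2/2}$,
\begin{equation}\label{disint}
\PP\{\vk X-u\vk b\in\FF\}=c_u\int_{\R^I}e^{-\vk w_I^\top\vk z-\vk z^\top\Sigma_{II}^{-1}\vk z/(2u^2)}\,\PP\{\vk X_u^{\vk z}\in\FF\}\,d\vk z
\end{equation}
for all Borel sets $\FF$ of paths. Moreover $p_u\sim c_u\PP\{\vk G>\vk0\}\prod_{i\in I}w_i^{-1}$. The total variation distance between the law of $\vk X-u\vk b$ given $\vk X(\vk0)>u\vk b$ and the law of $\vk X_u^*$ under $\PP^*$ tends to zero.
\end{lemma}

\begin{proof}
Integrating against the density of $\vk X_I(\vk0)$ gives \eqref{disint}. The $I$-coordinates of $\vk X_u^{\vk z}(\vk0)$ equal $\vk z/u$, the $K$-coordinates tend to $\vk G$, and the others tend to $+\infty$. The vector $\vk G$ has a positive density. Hence
\[
e^{-\vk w_I^\top\vk z-\vk z^\top\Sigma_{II}^{-1}\vk z/(2u^2)}\ind{\vk X_u^{\vk z}(\vk0)>\vk0}
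\to e^{-\vk w_I^\top\vk z}\ind{\vk z>\vk0,\ \vk G>\vk0}
\]
in $L^1(d\vk z\otimes\PP)$, by dominated convergence. Both remaining claims follow.
\end{proof}

Since $\PP^*\le C\PP$, estimates of the form $O_\PP(\cdot)$ and $o_\PP(\cdot)$ also hold under $\PP^*$.

Let $\vk f_u^{\vk z}(\vk t)$ consist of the $I$-coordinates of $u\vk X_u^{\vk z}(\vk t/\vk v)$ and the $K$-coordinates of $\vk X_u^{\vk z}(\vk t/\vk v)$. We have $u\vk\zeta_I(\vk t/\vk v)=\vk Y_u(\vk t)+u\Gamma_{II}(\vk t/\vk v)\Sigma_{II}^{-1}\vk X_I(\vk0)$. So \eqref{regression} and Lemma~\ref{L:tangent} give, for fixed $\vk z$,
\begin{equation}\label{local}
\vk f_u^{\vk z}\Rightarrow\vk f^{\vk z}\coloneqq\bigl(\vk Y-V\vk w_I+\vk z,\ \vk G-U\vk w_I\bigr),
\end{equation}
jointly with any finite family in $\mathcal H$. The other coordinates of $\vk X_u^{\vk z}(\vk t/\vk v)$ tend to $+\infty$ locally uniformly. For a Borel set $O\subset\R^k$ put
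\[
J_u(O)=\lambda_k\{\vk t\in O:\ \|\vk t/\vk v\|\le1,\ \vk X_u^*(\vk t/\vk v)>\vk0\},\qquad J_u=J_u(\R^k).
\]

\begin{lemma}\label{L:J}
The following hold under $\PP^*$.
\begin{enumerate}[(i)]
\item $J_u(O)\Rightarrow\lambda_k(\mathcal O\cap O)$, jointly with any $H\in\mathcal H$. For every $\eps>0$,
\begin{equation}\label{tailJ}
\lim_{n\to\infty}\limsup_{u\to\infty}\PP^*\{J_u(\{\|\vk t\|>n\})>\eps\}=0 .
\end{equation}
\item Almost surely $0<\JJ<\infty$, and $\JJ$ has no atoms. Each compact set is contained in $\mathcal O$ with positive probability.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The vectors $\vk E$ and $\vk G$ have densities. By Fubini's theorem, the coordinates of $\vk f^{\vk E/\vk w_I}$ almost surely vanish only on Lebesgue null sets. For bounded $O$ the convergence thus follows from \eqref{local} and the continuous mapping theorem.

Put $a=u^2\Lambda(\vk t/\vk v)$. The regression residual $\vk w^\top\vk\zeta(\vk s)$ has variance at most $\Var(\xi(\vk s)-\xi(\vk0))=2\Lambda(\vk s)$. Hence, for $\vk z$ in a bounded set,
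\[
\PP\{\vk X_u^{\vk z}(\vk t/\vk v)>\vk0\}\le\PP\{u\vk w^\top\vk\zeta(\vk t/\vk v)>a-C\}\le C'e^{-a/4}.
\]
By Lemma~\ref{A:Potter}, $a\ge c\|\vk t\|^\beta$ if $\|\vk t\|\ge1$ and $\|\vk t/\vk v\|<\theta_0$. By (B1), $a\ge cu^2$ if $\theta_0\le\|\vk t/\vk v\|\le1$. For $\vk E$ in a bounded set, the conditional mean of $J_u(\{\|\vk t\|>n\})$ given $\vk E$ is therefore at most
\[
C\int_{\|\vk t\|>n}e^{-c\|\vk t\|^\beta}d\vk t+C\eta e^{-cu^2}.
\]
This proves \eqref{tailJ}. The convergence for general $O$ and the finiteness of $\JJ$ follow.

(ii) The set $\mathcal O$ is open and contains $\vk0$, so $\JJ>0$. It contains a given compact set when $\vk G$ is large and $\vk E$ is large in terms of $\vk Y$. This event has positive probability.

For the atoms we adapt \cite[Lem.~4.9]{DHM}. Fix $x>0$ and let $P=\{\vk t:\vk G>U(\vk t)\vk w_I\}$, an open convex set. Its volume is homogeneous of degree $k$ in $\vk G$, so it differs from $x$ almost surely. Condition on $(\vk Y,\vk G)$. We may assume that $\lambda_k(P)>x$. When $\vk E/\vk w_I$ runs through a line $\vk z+s\vk1$, $s\in\R$, we have $\JJ=\lambda_k\{\vk t\in P:f(\vk t)>-s\}$ for a continuous function $f$. Suppose this equals $x$ for two values $s<s'$. Then the open set $P\cap\{-s'<f<-s\}$ is null, hence empty. As $P$ is connected, the value at $s'$ is $0$ or $\lambda_k(P)$, a contradiction. Fubini's theorem gives $\PP^*\{\JJ=x\}=0$.
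\end{proof}

Under \eqref{ta}, cover $D$ by $\prod_i\lceil Tv_i\rceil\sim T^k\eta$ translates of $[0,1]^k/\vk v$ contained in $D$. We call them cells. Let $\mathcal N_\eps$ be the event that $0<\eta\lambda_k(\mathcal E\cap\Delta)\le\eps$ for some cell $\Delta$.

\begin{lemma}\label{L:small}
Under \eqref{ta}, $\lim_{\eps\downarrow0}\limsup_u\PP\{\mathcal N_\eps\}/\nu_u=0$. Suppose further that $\kappa_u(x)/\nu_u\to h(x)$ for all $x>0$, with $h$ continuous. Then $h(0)\coloneqq h(0+)$ is finite and the convergence is uniform on $[0,\infty)$.
\end{lemma}

\begin{proof}
Let $\FF_\eps$ be the closed set of continuous functions $\vk f$ on $[0,1]^k$ such that $\vk f\ge\vk0$ somewhere and $\lambda_k\{\vk f>\vk0\}\le\eps$. We claim that, for $\Delta=[0,1]^k/\vk v$,
\begin{equation}\label{cell}
\limsup_{u\to\infty}c_u^{-1}\PP\{0<\eta\lambda_k(\mathcal E\cap\Delta)\le\eps\}
\le\int e^{-\vk w_I^\top\vk z}\,\PP\{\vk f^{\vk z}\in\FF_\eps\}\,d\vk z .
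\end{equation}
This follows from \eqref{disint}, \eqref{local}, the portmanteau theorem and Fatou's lemma, once we have an integrable majorant.

To find one, let $\Omega_u=\sup_{[0,1]^k}\|(\vk f_u^{\vk0})_I\|$. By \eqref{holder}, Dudley's bound and Lemma~\ref{A:Gauss}(a), $\Omega_u$ has Gaussian tails uniformly in large $u$. Also $(\vk f_u^{\vk z})_I=(\vk f_u^{\vk0})_I+\vk z+O(u^{-2}\|\vk z\|)$. Fix a small $\delta>0$. If $\min_iz_i\ge-\delta\|\vk z\|$, then $\vk w_I^\top\vk z\ge c\|\vk z\|$. Otherwise an exceedance forces $\Omega_u\ge\delta\|\vk z\|/2$, which has probability at most $Ce^{-c\|\vk z\|^2}$. Thus $Ce^{-c\|\vk z\|}$ is a majorant. The same argument applies to the integrand in \eqref{cell}.

As $\eps\downarrow0$, the right side of \eqref{cell} tends to its value at $\eps=0$. We show that this value is zero. The set $\FF_0$ consists of functions that are nonnegative somewhere and positive nowhere. Since $\vk G$ has a density, $\max_{[0,1]^k}\min_j(\vk G-U\vk w_I)_j\ne0$ almost surely. By convexity, the set $P=\{\vk t\in[0,1]^k:\vk G\ge U(\vk t)\vk w_I\}$ is then empty or has a dense subset on which the inequality is strict. Hence $\vk f^{\vk z}\in\FF_0$ forces $P\ne\emptyset$ and $\max_P\min_{i\in I}f_i^{\vk z}=0$. This holds for at most one $\vk z$ on each line parallel to $\vk1$, so the integral vanishes. Summing over the cells proves the first assertion.

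The second follows from $\kappa_u(0)-\kappa_u(\eps)\le\PP\{\mathcal N_\eps\}$, the monotonicity of $\kappa_u$ and the bound $\kappa_u(x)\le\nu_u/x$.
\end{proof}

\begin{lemma}\label{L:scalar}
Assume only (B0) and (B1). Let $Q$ be a translate of $[0,1]^k$.
\begin{enumerate}[(i)]
\item Let $P\subset\{(\vk t,\vk s):\vk t\in Q,\ \|\vk s-\vk t\|\le2\}$, and suppose $q-\Lambda(\vk s-\vk t)/2\le s_0^2$ on $P$. For $y>\eps>0$,
\[
\PP\Big\{\sup_P\frac{\xi(\vk t)+\xi(\vk s)}2>y\Big\}\le C_\eps e^{-(y-\eps)^2/(2s_0^2)},
\]
where $C_\eps$ does not depend on $P$. In particular, for fixed $a>0$,
\begin{equation}\label{high}
\PP\Big\{\sup_Q\xi>uq+a\Big\}\le e^{-qu^2/2-au+o(u)} .
\end{equation}
\item Uniformly over open or closed sets $\FF\subset C(\R^k)$,
\[
\PP\Big\{\sup_Q\xi>uq,\ \ \xi(\vk t+\cdot)-uq\in\FF\text{ for all }\vk t\in Q\Big\}
\le e^{-qu^2/2+o(u)}\,\PP\{\xi-u\Lambda\in\FF\}^{1/2}.
\]
\end{enumerate}
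\end{lemma}

\begin{proof}
(i) By path continuity, the set of pairs can be cut into finitely many pieces on each of which the expected supremum is at most $\eps$. Apply Lemma~\ref{A:Gauss}(a) to the part of $P$ in each piece. The choice $\vk s=\vk t$ gives \eqref{high}.

(ii) Fix $\delta>0$ and let $O_u=\{\|\vk t\|\le1:\Lambda(\vk t)\le\delta/u\}$. By Lemma~\ref{A:Gauss}(b), $Q$ is covered by $e^{o(u)}$ sets $\vk t+O_u$ with $\vk t\in Q$. By stationarity and the Cameron--Martin formula, each of them contributes at most
\[
\PP\Big\{\sup_{O_u}\xi>uq,\ \xi-uq\in\FF\Big\}
=e^{-qu^2/2}\,\EE\Big\{e^{-u\xi(\vk0)};\ \sup_{O_u}(\xi-u\Lambda)>0,\ \xi-u\Lambda\in\FF\Big\}.
\]
On the last event, $-\xi(\vk0)\le\Omega\coloneqq\sup_{O_u}(\xi-\xi(\vk0))$. The sets $O_u$ shrink to $\{\vk0\}$, so $\EE\Omega\to0$. Lemma~\ref{A:Gauss}(a) gives $\EE e^{2u\Omega}\le e^{4\delta u+o(u)}$. Apply the Cauchy--Schwarz inequality and let $\delta\downarrow0$.
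\end{proof}

We now introduce size-biasing. Put $\Theta_u=\eta L_u(T)$, and let $(\vk X,\vk\tau)$ have the law
\[
\widehat\PP(d\omega,d\vk t)=(T^kp_u)^{-1}\ind{\vk t\in D\cap\mathcal E}\,\PP(d\omega)\,d\vk t .
\]
For every event $B$ determined by $\vk X$,
\begin{equation}\label{bias}
\widehat\PP\{B\}=\nu_u^{-1}\EE\{\Theta_u;B\},\qquad
\PP\{\Theta_u>x,\ B\}=\nu_u\widehat\EE\{g_x(\Theta_u);B\}.
\end{equation}
Under $\widehat\PP$, the point $\vk\tau$ is uniform on $D$. The field $\vk X(\vk\tau+\cdot)$ is independent of $\vk\tau$ and has the law of $\vk X$ given $\vk X(\vk0)>u\vk b$. By Lemma~\ref{L:Palm} we may identify $\vk X(\vk\tau+\cdot)-u\vk b$ with $\vk X_u^*$ under $\PP^*$, at the cost of an error $o(1)$ in the expectation of any bounded functional. We do so from now on.

Write $\Theta_u=\Theta_u^{\rm near}+\Theta_u^{\rm far}$ for the contributions of $\|\vk t-\vk\tau\|\le1$ and $\|\vk t-\vk\tau\|>1$. Under \eqref{ta}, for each $n$ the box $\vk\tau+[-n,n]^k/\vk v$ lies in $D$ with probability tending to one. So Lemma~\ref{L:J} yields
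\begin{equation}\label{near}
\Theta_u^{\rm near}-J_u\to0\ \text{ in probability},\qquad \Theta_u^{\rm near}\Rightarrow\JJ .
\end{equation}
The far part is controlled by
\[
M_u=\sup_{\vk t\in\mathcal A_T}\frac{\vk w^\top\vk X_u^*(\vk t)}{\Lambda(\vk t)} .
\]

\begin{lemma}\label{L:reduction}
Assume \eqref{ta} and let $x>0$. The bound
\[
\Big|\frac{\kappa_u(x)}{\nu_u}-\EE^*\{g_x(J_u);M_u\le0\}\Big|\le\frac1x\,\PP^*\{0<M_u\le a\}+o(1)
\]
holds for $a=\infty$. Under (B3) it holds for every $a>0$.
\end{lemma}

\begin{proof}
Split $\kappa_u(x)/\nu_u=\widehat\EE\{g_x(\Theta_u)\}$ according to the value of $M_u$. If $M_u\le0$, then $\Theta_u^{\rm far}=0$. By \eqref{near} and $\PP^*\{\JJ=x\}=0$, this part equals $\EE^*\{g_x(J_u);M_u\le0\}+o(1)$. On $\{0<M_u\le a\}$ we use $g_x\le1/x$.

Finally assume (B3) and let $T'=\max(T,1)$. If $M_u>a$, then the event
\[
B=\Big\{\sup_{[-T',2T']^k}\xi>uq+a\mu_0\Big\}
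\]
occurs. By \eqref{bias} and \eqref{high},
\[
\widehat\EE\{g_x(\Theta_u);B\}\le\nu_u^{-1}\PP\{B\}\le\nu_u^{-1}\lceil3T'\rceil^ke^{-qu^2/2-a\mu_0u+o(u)}.
\]
This tends to zero, because $\nu_u\ge(T')^kp_u$ for large $u$ and $p_u=e^{-qu^2/2+O(\ln u)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}}
Let $\vk\gamma(\vk t)=\EE\{\vk X_I(\vk0)(\xi(\vk0)-\xi(\vk t))\}$, so that $\|\vk\gamma(\vk t)\|\le C\sqrt{\Lambda(\vk t)}$. We have $\vk w^\top\RR_{\cdot I}(\vk t)=\vk b_I^\top-\vk\gamma(\vk t)^\top$ and $\vk w^\top(\widetilde{\vk b}-\vk b)=0$. Thus \eqref{regression} gives, with $\vk z=\vk E/\vk w_I$,
\begin{equation}\label{projection}
\frac{\vk w^\top\vk X_u^*(\vk t)}{\Lambda(\vk t)}=\frac{\xi(\vk t)-\xi(\vk0)}{\Lambda(\vk t)}-u+\psi_u(\vk t),\qquad
\psi_u(\vk t)=\frac{\vk\gamma(\vk t)^\top\Sigma_{II}^{-1}(\vk X_I(\vk0)-\vk z/u)+\vk w_I^\top\vk z/u}{\Lambda(\vk t)} .
\end{equation}
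Write $\mu=\mu(T)$. The field in \eqref{uc} has variance at most $2/\mu$, so $S(T)=\uc(T)+O_\PP(\mu^{-1/2})$ by Lemma~\ref{A:Gauss}(a). Hence
\begin{equation}\label{M}
M_u=\uc(T)-u+O_\PP\bigl(\mu^{-1/2}+(u\mu)^{-1}\bigr).
\end{equation}

In case (i), $u\sqrt\mu\ge\sqrt\mu(u-\uc(T))\to\infty$. So \eqref{M} gives $\sqrt\mu M_u\to-\infty$ in probability. Lemma~\ref{L:reduction} with $a=\infty$ and Lemma~\ref{L:J} show that $\kappa_u(x)/\nu_u\to\BB(x)$ for $x>0$. By Lemma~\ref{L:J}(ii), $\BB$ is positive and continuous on $(0,\infty)$, and $\BB(0+)=\BB(0)$ by monotone convergence. Lemma~\ref{L:small} now gives \eqref{main}. The choice $T=1$ shows that $\BB(0)<\infty$.

In case (ii), \eqref{M} gives $M_u\to\infty$ in probability. Lemma~\ref{L:reduction} with $a=1$ shows that $\kappa_u(x)/\nu_u\to0$ for $x>0$. Lemma~\ref{L:small} extends this to $x=0$. \qed

\subsection{Proof of Theorem~\ref{T:iff}}
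By \eqref{bias}, statement (b) says that $\Theta_u\Rightarrow\JJ$ under $\widehat\PP$.

\emph{(a) implies (b).} We have $\int_0^xy\,dF_u(y)=\int_0^x(\kappa_u(y)-\kappa_u(x))\,dy$ and $\PP^*\{\JJ\le x\}=\int_0^x(\BB(y)-\BB(x))\,dy$. Divide the first identity by $\nu_u$ and let $u\to\infty$.

\emph{(b) implies \eqref{ta} and (a).} Suppose that $Tv_i\le n$ along a sequence. Then $T\to0$ and $\Theta_u\le J_u(O)$ with $O=\{|t_i|\le n\}$. By Lemma~\ref{L:J},
\[
\liminf_u\widehat\EE e^{-\Theta_u}\ge\EE^*e^{-\lambda_k(\mathcal O\cap O)}>\EE^*e^{-\JJ},
\]
which contradicts (b). Thus \eqref{ta} holds. By \eqref{bias}, $\kappa_u(x)/\nu_u\to\BB(x)$ for $x>0$, and Lemma~\ref{L:small} gives (a).

\emph{(c) implies (b).} Let $W$ be the event that some $\vk s\in D\cap\mathcal E$ has $\|\vk s-\vk\tau\|\ge1$. For $\theta\in(1/2,1)$,
\begin{equation}\label{W}
(1-\theta)^k\pi_u(\theta T)\le\widehat\PP\{W\}\le\pi_u(\theta T)+1-(2\theta-1)^k .
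\end{equation}
For the lower bound, consider the $2^k$ corner cubes of $D$ with side $(1-\theta)T$. If $\vk\tau$ lies in one of them, then $D-\vk\tau$ contains the corresponding orthant of $[-\theta T,\theta T]^k$. For the upper bound, note that $D-\vk\tau\subset[-\theta T,\theta T]^k$ with probability $(2\theta-1)^k$. So (c) gives $\widehat\PP\{W\}\to0$, and (b) follows from \eqref{near}.

\emph{(b) implies (c).} Both $\Theta_u$ and $\Theta_u^{\rm near}$ converge weakly to $\JJ<\infty$. Hence $\widehat\EE\{e^{-\Theta_u^{\rm near}}(1-e^{-\Theta_u^{\rm far}})\}\to0$, and $\Theta_u^{\rm far}\to0$ in probability. By \eqref{tailJ}, the contribution $\Theta_u'$ of $\|\vk t-\vk\tau\|\ge1/2$ also tends to zero in probability. On $W$, some cell at distance at least $1/2$ from $\vk\tau$ has positive occupation, provided $u$ is large. So $W\subset\{\Theta_u'>\eps\}\cup\mathcal N_\eps$. By \eqref{bias},
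\[
\widehat\PP\{\mathcal N_\eps\}\le\widehat\PP\{\Theta_u>n\}+n\,\PP\{\mathcal N_\eps\}/\nu_u .
\]
Let $u\to\infty$, then $\eps\downarrow0$, then $n\to\infty$. Lemma~\ref{L:small} gives $\widehat\PP\{W\}\to0$. Now (c) follows from \eqref{W} and the monotonicity of $\pi_u$. \qed

\subsection{Proof of Theorem~\ref{T:general}}
Assumption (B2) is not used in this subsection or the next. If $Q$ is a unit cube and $\vk t\in Q$, then $\ell_u(\vk t)\ge\lambda_k(\mathcal E\cap Q)$. Together with stationarity this gives, for Borel sets $O$,
\begin{equation}\label{count}
\int_{\mathcal E\cap Q}\frac{d\vk t}{\ell_u(\vk t)}\le1,\qquad
\EE\int_{\mathcal E\cap O}g_x(\ell_u(\vk t))\,d\vk t=\lambda_k(O)p_u\BB_u(x).
\end{equation}
Thus $\BB_u(0)\le1/p_u$. Also $\BB_u(0)\ge2^{-k}$, since $\ell_u\le2^k$. Cover $D$ by $\lceil T\rceil^k$ unit cubes, chosen inside $D$ if $T\ge1$.

(i) Fix $\eps\in(0,1/4)$ and let $\delta=\eps u^{-1/2}\le\eps T$. Call $\vk t\in\mathcal E\cap D$ \emph{bad} if there is $\vk s\in\mathcal E$ with $\|\vk s-\vk t\|>\delta$ such that $\vk s\in D$ or $\|\vk s-\vk t\|\le2$. Otherwise call it \emph{good}. We claim that, for each cube $Q$ of the cover and all large $u$,
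\begin{equation}\label{bad}
\PP\{Q\text{ contains a bad point}\}\le e^{-qu^2/2-cu},\qquad c=c(\eps)>0 .
\end{equation}

Consider first $\delta<\|\vk s-\vk t\|\le2$. Since $\sqrt\Lambda$ is subadditive, $\Lambda(\vk h)\ge n^{-2}\Lambda(n\vk h)$. Taking $n=\lceil1/\|\vk h\|\rceil$ gives $\Lambda(\vk h)\ge c\|\vk h\|^2$ for $\|\vk h\|\le2$. Apply Lemma~\ref{L:scalar}(i) with $y=uq$, $s_0^2=q-c\eps^2/u$ and a tolerance much smaller than $\eps^2$. This gives a bound of the form \eqref{bad} for such pairs.

If $\vk s\in D$ and $\|\vk s-\vk t\|>2$, then $\vk s-\vk t'\in\mathcal A_T$ for all $\vk t'\in Q$. Apply Lemma~\ref{L:scalar}(ii) with $\FF=\{f:\sup_{\mathcal A_T}f>0\}$. By Lemma~\ref{A:Gauss}(a),
\[
\PP\{\xi-u\Lambda\in\FF\}\le\PP\{S(T)+|\xi(\vk0)|/\mu_0>u\}\le Ce^{-c(u-\uc(T))^2}\le Ce^{-c'u}.
\]
This proves \eqref{bad}.

Now compare
\[
\ind{L_u(T)>x}=\int_{\mathcal E\cap D}g_x(L_u(T))\,d\vk t
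\qquad\text{with}\qquad\int_{\mathcal E\cap D}g_x(\ell_u(\vk t))\,d\vk t .
\]
Let $D_\rho$ be the closed $\rho$-neighbourhood of the boundary of $D$. At a good point outside $D_\delta$ we have $\ell_u(\vk t)=L_u(T)$, so the integrands agree. By \eqref{count}, the bad points contribute to each integral at most the number of cubes that contain a bad point.

Suppose that $\vk t\in D_\delta$ is good, and let $\mathcal C=\mathcal E\cap(\vk t+[-\delta,\delta]^k)\subset D_{2\delta}$. Then $\ell_u=\lambda_k(\mathcal C)>0$ on $\mathcal C$, and so $\int_{\mathcal E\cap D_{2\delta}}d\vk s/\ell_u(\vk s)\ge1$. Hence this last integral bounds the contribution of the good points in $D_\delta$ to each of the two integrals. Taking expectations,
\[
\sup_{x\ge0}\bigl|\PP\{L_u(T)>x\}-T^kp_u\BB_u(x)\bigr|
\le2\lceil T\rceil^ke^{-qu^2/2-cu}+2\lambda_k(D_{2\delta})p_u\BB_u(0).
\]
The first term is $o(T^kp_u)$ by Lemma~\ref{L:Palm}, and $\lambda_k(D_{2\delta})\le C\eps T^k$. Let $\eps\downarrow0$.

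(ii) Here $T\to\infty$. Let $B=\{\sup_{[-T,2T]^k}\xi>uq+1\}$. By \eqref{high}, $\PP\{B\}\le T^ke^{-qu^2/2-u+o(u)}$. Outside $B$, the path $\xi(\vk t+\cdot)-uq$ lies in $\FF=\{f:\sup_{\mathcal A_T}f\le1\}$ for every $\vk t\in D$. Moreover
\[
\PP\{\xi-u\Lambda\in\FF\}\le\PP\{S(T)\le u+(1+|\xi(\vk0)|)/\mu_0\}\le Ce^{-cu}.
\]
Applying Lemma~\ref{L:scalar}(ii) to each cube of the cover, we obtain
\begin{equation}\label{super}
\PP\{L_u(T)>0\}\le\PP\Big\{\sup_D\xi>uq\Big\}\le T^ke^{-qu^2/2-cu}.
\end{equation}
The claim follows from the asymptotics of $p_u$. \qed

\subsection{Proof of Theorem~\ref{T:uc}}
\emph{Upper bound.} We have $m_\infty\le q$, since otherwise a sum of many distant values of $\xi$ would have negative variance. Fix $m\in(0,m_\infty)$ and let $u=a_T/\sqrt m$. The cube $D$ contains a grid of $n\asymp T^k$ points at which the values of $\xi$ have mutual covariances at most $q-m$. Compare these values with $\sqrt{q-m}\,N_0+\sqrt m\,N_j$, $1\le j\le n$, where the $N_j$ are independent standard normal variables. Since $n\Psi(u\sqrt m)\asymp1/u$, Slepian's inequality gives
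\[
\PP\Big\{\sup_D\xi>uq\Big\}\ge\Psi(u\sqrt{q-m})\bigl(1-\Phi(u\sqrt m)^n\bigr)\ge cu^{-2}T^ke^{-qu^2/2}.
\]
This is incompatible with \eqref{super} along any sequence. Hence $\uc(T)\le u+\sqrt u$ for all large $T$. Let $m\uparrow m_\infty$.

\emph{Lower bound.} Write $\xi=A_1+Z_1$, where $A_1$ is the trigonometric polynomial given by a finite symmetric set of spectral atoms. The two fields are independent, stationary and continuous. The variance $m$ of $Z_1$ is positive by (B3), and it can be made arbitrarily close to $\bar m$. Fix $\eps\in(0,1)$, and put $\theta=a_T/\sqrt m$ and $u=(1-\eps)\theta$. Lemma~\ref{A:Gauss}(a), Jensen's inequality and a cover of $D$ by unit cubes give
\[
\EE e^{u\sup_DA_1}\le e^{(q-m)u^2/2+O(u)},\qquad
\EE e^{u\sup_DZ_1}\le\bigl(\EE e^{\theta\sup_DZ_1}\bigr)^{1-\eps}\le e^{(1-\eps)a_T^2+O(u)} .
\]
By Markov's inequality,
\[
\PP\Big\{\sup_D\xi>uq\Big\}\le T^k\exp\{-qu^2/2-\eps^2a_T^2/2+O(u)\}.
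\]
Suppose that $\uc(T)\le u-\sqrt u$ along a sequence. The scalar field $\xi$ with threshold $uq$ has the same critical level as $\vk X$. So Theorem~\ref{T:general}(i) bounds the last probability from below by $cT^k\Psi(u\sqrt q)$, a contradiction. Let $\eps\downarrow0$ and $m\to\bar m$.

Finally,
\begin{equation}\label{Lambda}
\Lambda=\Lambda_A+\bar m-r_Z,\qquad \Lambda_A(\vk t)=\tfrac12\Var(A(\vk t)-A(\vk0)).
\end{equation}
The function $\Lambda_A\ge0$ is almost periodic and vanishes at $\vk0$, so its lower limit at infinity is zero. Thus (B4) gives $m_\infty=\bar m$. \qed

\subsection{Proof of Theorem~\ref{T:window}}
(i) Here $T\to\infty$, and $\uc(T)\sim a_T/\sqrt{\bar m}$ by Theorem~\ref{T:uc}. Lemma~\ref{A:Potter} gives $\Lambda(\vk t)\le C\|\vk t\|^\beta$ near $\vk0$, so $A$ and $Z$ have continuous versions. The field $A$ is a trigonometric polynomial plus a stationary field of arbitrarily small variance. Hence Lemma~\ref{A:Gauss}(d) yields
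\[
\sup_{\|\vk t\|\le T}|A(\vk t)|=o_\PP(a_T),\qquad
\sup_{\|\vk t\|\le T}Z(\vk t)\le(\sqrt{\bar m}+o_\PP(1))a_T .
\]
Let $\chi(\vk t)=(\xi(\vk t)-\xi(\vk0))/\Lambda(\vk t)$. Call random points $\vk t_T\in\mathcal A_T$ \emph{almost optimal} if $\chi(\vk t_T)=\uc(T)+O_\PP(1)$. Such points tend to infinity in probability, and the last display gives $\Lambda(\vk t_T)\le\bar m+o_\PP(1)$. By \eqref{Lambda} and (B4) we get, in probability,
\begin{equation}\label{optimal}
\|\vk t_T\|\to\infty,\qquad\Lambda_A(\vk t_T)\to0,\qquad\Lambda(\vk t_T)\to\bar m,\qquad Z(\vk t_T)/a_T\to\sqrt{\bar m}.
\end{equation}

We first prove that
\begin{equation}\label{superconc}
S(T)=\uc(T)-Z(\vk0)/\bar m+o_\PP(1).
\end{equation}
Let $\chi_0=\chi+Z(\vk0)/\bar m$. Its covariance function $\mathcal K$ is bounded. Moreover $\chi_0(\vk t)-Z(\vk t)/\bar m\to0$ in $L^2$ when $\|\vk t\|\to\infty$ and $\Lambda_A(\vk t)\to0$. Choose a finite subset of $\mathcal A_T$ on which the values of $\chi_0$ are almost surely distinct and their maximum is within $1/T$ of $\sup_{\mathcal A_T}\chi_0$ in $L^2$.

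Let $(A^\rho,Z^\rho)=\rho(A,Z)+\sqrt{1-\rho^2}(A',Z')$, where $(A',Z')$ is an independent copy of $(A,Z)$. Let $\vk t^\rho$ be the maximiser, over the finite set, of the corresponding copy of $\chi_0$. It satisfies \eqref{optimal} with $Z^\rho$ in place of $Z$. For fixed $\rho\in[0,1)$ and $n$, Lemma~\ref{A:Gauss}(d) gives
\[
\sup_{\|\vk t\|\le T,\ \|\vk s\|\le n}\bigl(Z(\vk t)+Z^\rho(\vk t+\vk s)\bigr)\le\bigl(\sqrt{2(1+\rho)\bar m}+o_\PP(1)\bigr)a_T .
\]
On the other hand, $Z(\vk t^1)+Z^\rho(\vk t^\rho)=(2\sqrt{\bar m}+o_\PP(1))a_T$. Thus $\|\vk t^1-\vk t^\rho\|\to\infty$ in probability, and
\[
\mathcal K(\vk t^1,\vk t^\rho)=\bar m^{-2}r_Z(\vk t^1-\vk t^\rho)+o_\PP(1)=o_\PP(1).
\]
Lemma~\ref{A:Gauss}(c) and bounded convergence give $\Var(\sup_{\mathcal A_T}\chi_0)\to0$. This supremum has mean $\uc(T)$, so \eqref{superconc} follows.

In \eqref{projection} we have $\sup_{\mathcal A_T}|\psi_u|=O_\PP(1)$. So the maximisers of both $\chi$ and $\chi+\psi_u$ are almost optimal. By (B4), $Z(\vk t)\to0$ weakly in $L^2$ as $\|\vk t\|\to\infty$. At almost optimal points, \eqref{optimal} therefore gives $\vk\gamma(\vk t_T)\to\EE\{\vk X_I(\vk0)Z(\vk0)\}$, and hence $\psi_u(\vk t_T)\to\EE\{Z(\vk0)\mid\vk X_I(\vk0)\}/\bar m$ in probability. With \eqref{superconc} we obtain
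\[
M_u=N/\bar m-y+o_\PP(1).
\]
By assumption $\PP^*\{N=\bar my\}=0$, and $(J_u,N)\Rightarrow(\JJ,N)$ by Lemma~\ref{L:J}. Let $u\to\infty$ and then $a\downarrow0$ in Lemma~\ref{L:reduction}. This proves (i) for $x>0$, and Lemma~\ref{L:small} gives the uniform statement.

(ii) Sufficiency is Theorem~\ref{T:main}(i). If $u-\uc(T)$ does not tend to $\infty$, it tends to some $y\in[-\infty,\infty)$ along a sequence. By (i) or Theorem~\ref{T:main}(ii), $\kappa_u(0)/\nu_u$ then has a limit smaller than $\BB(0)$.

For the last claim it suffices to show that $\EE\{N\vk Y_u(\vk t)\}\to0$, since $N$ is then independent of $\JJ$. If $\max_i\alpha_i<2$, this is part of Lemma~\ref{L:tangent}. If $d=1$, the covariances of $Y_u(\vk t)$ with $Z(\vk0)$ and with $X(\vk0)$ are $O(u\Lambda(\vk t/\vk v))=O(1/u)$. \qed

\subsection{Proof of Theorem~\ref{T:weak}}
(i) Here $m_\infty=q$. Put $T'=e^{qu^2/(4k)}$. Corollary~\ref{C:exp} and Theorem~\ref{T:iff}, applied with side length $2T'$, give $\pi_u(T')\to0$.

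For $\|\vk t\|>T'$ and large $u$, the density of $(\vk X_I(\vk0),\vk X_I(\vk t))$ is bounded uniformly in $\vk t$, because $\RR_{II}(\vk t)\to0$. Exponential tilting by $u(\xi(\vk0)+\xi(\vk t))$ only translates this density. Its value at $(\vk y_1,\vk y_2)$ is therefore at most
\[
C\exp\{u^2(q+r(\vk t))-u\vk w_I^\top(\vk y_1+\vk y_2)\}.
\]
Integrate over $\vk y_1,\vk y_2>u\vk b_I$. Since $u^2r(\vk t)\le C$ for $\|\vk t\|>T'$, we get
\[
\PP\{\vk X(\vk0)>u\vk b,\ \vk X(\vk t)>u\vk b\}\le Cu^{-2|I|}e^{-qu^2+u^2r(\vk t)}\le Cp_u^2 .
\]
So the contribution of $\|\vk t-\vk\tau\|>T'$ to $\Theta_u$ has $\widehat\PP$-mean at most $C\nu_u\to0$. Thus $\Theta_u^{\rm far}\to0$ in probability. By \eqref{near}, statement (b) of Theorem~\ref{T:iff} holds.

(ii) Define $T'$ by $(T')^k\eta p_u=1$, so that $\ln T'\asymp u^2$. Among the averages $\bar\xi=\int\xi\,d\varrho$ over probability measures $\varrho$ on $[0,T']^k$, choose one with minimal variance $s^2$. Perturbing $\varrho$ towards a point mass shows that $\Cov(\bar\xi,\xi(\vk t))\ge s^2$ for all $\vk t\in[0,T']^k$. Also $q\ge s^2\ge\min_{\|\vk t\|\le T'}r(\vk t)$, and hence $us\to\infty$. Put $T=T'e^{-us/k}$. Then $T\to\infty$ and $\nu_u=e^{-us}\to0$.

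Regression on $\vk X_I(\vk\tau)$ and Lemma~\ref{L:Palm} show that, under $\widehat\PP$, we have $\bar\xi\ge us^2-O_\PP(s)$. So $B=\{\bar\xi>us^2/2\}$ satisfies $\widehat\PP\{B\}\to1$, while $\PP\{B\}\le e^{-u^2s^2/8}=o(\nu_u)$. By \eqref{bias}, for $x>0$,
\[
\kappa_u(x)/\nu_u\le\PP\{B\}/\nu_u+x^{-1}\widehat\PP\{B^c\}\to0 .
\]
Lemma~\ref{L:small} gives the same limit at $x=0$. \qed

\section{Appendix}

The first lemma is contained in \cite[Lem.~4.1]{DHW20}.

\begin{lemma}\label{A:QP}
Let $\Sigma$ be positive definite and $\vk b\notin(-\infty,0]^d$. The minimiser $\widetilde{\vk b}$ of $\vk x^\top\Sigma^{-1}\vk x$ over $\vk x\ge\vk b$ is unique. The vector $\vk w=\Sigma^{-1}\widetilde{\vk b}$ is nonnegative, the set $I=\{i:w_i>0\}$ is nonempty, and
\[
\widetilde{\vk b}_I=\vk b_I,\qquad\vk w_I=\Sigma_{II}^{-1}\vk b_I,\qquad
\vk w^\top\Sigma\vk w=\vk w^\top\vk b=\vk b_I^\top\Sigma_{II}^{-1}\vk b_I>0 .
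\]
\end{lemma}

The next lemma follows from \cite[Lem.~4.3(ii),(iii)]{DHM}, applied to $\vk X_I$. It is the only result of that paper on which our proofs rely.

\begin{lemma}\label{A:Potter}
Under (B0) and (B2) there are $\beta,\theta_0,c>0$ with the following property. For every $n$ there is $C_n$ such that, for all large $u$,
\begin{align*}
u^2\|\Gamma_{II}(\vk t/\vk v)\|&\le C_n\|\vk t\|^\beta&&\text{if }\|\vk t\|\le n,\\
u^2\Lambda(\vk t/\vk v)&\ge c\|\vk t\|^\beta&&\text{if }\|\vk t\|\ge1\text{ and }\|\vk t/\vk v\|<\theta_0 .
\end{align*}
\end{lemma}

In the last lemma, (a) is the Borell--TIS inequality and (b) is Sudakov's minoration for continuous fields; see \cite[Ch.~3]{LT}. For (c) see \cite{Chat}. Part (d) follows from (a) and a union bound over unit cubes.

\begin{lemma}\label{A:Gauss}
Let $H$ be a centered real Gaussian field with continuous paths and variance at most $s^2$.
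\begin{enumerate}[(a)]
\item The supremum $M$ of $H$ over a relatively compact set satisfies, for $y,\theta>0$,
\[
\PP\{|M-\EE M|>y\}\le2e^{-y^2/(2s^2)},\qquad\EE e^{\theta M}\le e^{\theta\EE M+\theta^2s^2/2}.
\]
\item Let $n(\eps)$ be the covering number of a compact index set in the canonical metric of $H$. Then $\eps^2\ln n(\eps)\to0$ as $\eps\downarrow0$.
\item Let the index set be finite, and let $H$ have almost surely distinct values and covariance $\mathcal K$. Let $i_\rho$ maximise $\rho H+\sqrt{1-\rho^2}H'$, where $H'$ is an independent copy of $H$. Then
\[
\Var(\max H)=\int_0^1\EE\,\mathcal K(i_1,i_\rho)\,d\rho .
\]
\item Let $H=H(\vk t,\vk s)$ be stationary in $\vk t\in\R^k$, with $\vk s$ ranging over a compact set. Then $\sup_{\|\vk t\|\le T,\,\vk s}H(\vk t,\vk s)\le(s+o_\PP(1))a_T$ as $T\to\infty$.
\end{enumerate}
\end{lemma}

\end{document}
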